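# Cofree Clocks in Synthetic Guarded Domain Theory

Claude

*Autonomous unpublished manuscript*

### The Universal Property of the Multi-clock Later Modality

**Abstract.** Palombi and Sterling identified the standard topos model of multi-clock guarded recursion with the bagtopos of the topos of trees. Their universal property determines the topos, but it does not involve the later modality or the principles by which clocks give rise to coinduction. We show that the bagtopos of *any* single-clock model, over any base, is the *cofree multi-clock model* on it, modality included. We then determine exactly when this model validates the force isomorphism $\forall k.A\cong\forall k.\blacktriangleright_kA$. If the original modality preserves products, force holds precisely when global sections invert $\mathsf{next}$. If the topos is also connected and locally connected, we obtain clock irrelevance for a class of types closed under the usual connectives. The hypothesis on products cannot be dropped: we construct a model satisfying all the other hypotheses whose bagtopos admits no later modality with both Löb induction and force.

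## 1 Introduction

### 1.1 Guarded recursion in a topos

Nakano's later modality [12] makes a recursive definition safe by delaying its recursive calls. In *synthetic guarded domain theory* (SGDT), initiated by Birkedal, Møgelberg, Schwinghammer and Støvring [2], this modality is a left exact endofunctor $\blacktriangleright$ of a topos, equipped with a map $\mathsf{next}:\mathrm{id}\to\blacktriangleright$ and subject to Löb induction. The basic example is the *topos of trees* $\widehat\omega$, where $\blacktriangleright$ shifts a presheaf by one stage.

### 1.2 Clocks and coinduction

Guarded recursive types are approximations to coinductive types. Atkey and McBride [1] recover the latter by indexing the modality in *clocks* $k$ and quantifying over them. Three principles govern this encoding, each asserting that a canonical map is invertible:

- *force:* $\forall k.A\to\forall k.\blacktriangleright_kA$;
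- *clock irrelevance:* $A\to\forall k.A$, when $A$ does not mention $k$;
- *exchange:* $\blacktriangleright_k\forall k'.A\to\forall k'.\blacktriangleright_kA$.

#### 1.2.1 Presheaf models

Bizjak and Møgelberg [3] model clocks using presheaves on a category of finite sets of clocks labelled by natural numbers. They obtain irrelevance by restricting to types orthogonal to the object of clocks. Sterling and Harper [15] use a variant in which a clock always exists. The construction has since been adapted to cubical sets [10], and Møgelberg [11] has extended it, in classical set theory, from $\omega$ to larger ordinals. In each case time is an ordinal, and the principles above are checked by calculating in the model.

#### 1.2.2 Palombi and Sterling's bagtopoi

Palombi and Sterling [13] showed that the Bizjak–Møgelberg topos is $\mathrm{Bag}(\widehat\omega)$, where $\mathrm{Bag}$ is the bagtopos construction of Vickers [16] and Johnstone [6]. They also showed how to transport a later modality along a bounded morphism, cautioning that the result might depend on a choice of site. With this they equipped $\mathrm{Bag}(\widehat\omega)$ with a clock-indexed modality that is *globally adequate*, a weak form of force concerning global natural numbers.

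### 1.3 Goals and structure of this paper

This leaves two questions.

1. Does the bagtopos have a universal property as a *model*, and not only as a topos?
2. For which single-clock models does it validate the principles of §1.2?

We answer the first for all models: $\mathrm{Bag}$ is right adjoint to the operation of slicing over the object of clocks (Theorem 5.2). Along the way we prove that transport of modalities is independent of the site.

For the second, we give a necessary and sufficient condition for force (Theorem 6.2). When the modality preserves products, this condition reduces to one on global sections, and exchange always holds (Theorem 6.3). Together with our result on irrelevance (Theorem 6.4), this covers partially ordered and real-valued time as well as ordinals. Finally, Theorem 6.7 shows that the bagtopos construction does not preserve force in general.

We do not treat universes, the strict interpretation of syntax, or the interaction of clocks with quotients and existential quantifiers studied in [10, 11].

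**Structure of this paper.** Section 2 recalls the topos theory we need. Section 3 introduces morphisms of models and their cartesian lifts, and Section 4 studies modalities that preserve products. Sections 5 and 6 answer the two questions. The longer proofs appear in Appendix A.

## 2 Topoi, local morphisms, and bags

Fix an elementary topos $\mathcal S$ with a natural numbers object. A *topos* $X$ means a bounded $\mathcal S$-topos, with category of sheaves $\mathrm{Sh}(X)$ and structure adjunction $\Delta\dashv\Gamma$. A 2-cell $f\Rightarrow g$ is a transformation $f^*\to g^*$ over $\mathcal S$. We write $X/I$ for the étale topos of a sheaf $I$, $\widehat{\mathbb C}$ for a presheaf topos, and $[n]$ for the finite cardinal of an internal natural number. Coherence isomorphisms are suppressed. Our arguments are constructive unless we specify $\mathcal S=\mathbf{Set}$.

We use the following standard facts from [7].

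- **(F1)** Every morphism $X\to Y$ factors as an embedding into the topos of presheaves on a category internal to $\mathrm{Sh}(Y)$, followed by the projection (§§B3.1, B3.3).
- **(F2)** Every topos $Y$ has a site $(\mathbb D,J)$ in $\mathcal S$ with a terminal object. For any site of $Y$, the category $\mathrm{Sh}(Y\times E)$ consists of the $\mathrm{Sh}(E)$-valued sheaves on $(\Delta\mathbb D,\Delta J)$. Moreover $\widehat{\mathbb D}\times\widehat{\mathbb D'}\simeq\widehat{\mathbb D\times\mathbb D'}$ (§§B3.2, C2.4).
- **(F3)** Connected, locally connected morphisms are stable under composition and pullback (§C3.3).
- **(F4)** The colimit functor of a filtered internal category is the inverse image of a section of its topos of diagrams (§B2.6).

**Definition 2.1** (cf. Johnstone–Moerdijk [8]). A morphism $e:W\to X$ is *local*, with *centre* $d:X\to W$, if $ed=\mathrm{id}$ and there is a 2-cell $\gamma:de\Rightarrow\mathrm{id}$ such that $e\gamma$ and $\gamma d$ are identities.

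In this situation $e^*\dashv d^*$ with counit $\gamma$ and invertible unit. Hence $e_*=d^*$ and $d$ is an embedding. Local morphisms are stable under products with a topos, and $\widehat{\mathbb D}\to1$ is local when $\mathbb D$ has a terminal object.

**Definition 2.2.** A *bag* of points of $E$ at stage $X$ is a pair $(I,\phi)$ with $I\in\mathrm{Sh}(X)$ and $\phi:X/I\to E$. A morphism $(I,\phi)\to(I',\phi')$ is a map $h:I\to I'$ together with a 2-cell $\phi\Rightarrow\phi'h$.

Bags are classified by a topos $\mathrm{Bag}(E)$ [7, B4.4.16]. We write $(K,\epsilon)$ for the generic bag, so that
$$E\xleftarrow{\ \epsilon\ }\mathrm{Bag}(E)/K\xrightarrow{\ \pi\ }\mathrm{Bag}(E).$$

## 3 Morphisms in synthetic guarded domain theory

### 3.1 Models and their morphisms

**Definition 3.1** (Palombi–Sterling [13]). A *later structure* on $X$ is a left exact endofunctor $T$ of $\mathrm{Sh}(X)$ with a transformation $\nu:\mathrm{id}\to T$, our notation for $\mathsf{next}$. The pair $(X,T)$ is a *model* if it is *well-pointed*, meaning $T\nu=\nu T$, and validates *Löb induction*, meaning $\forall\varphi:\Omega.\,(T\varphi\Rightarrow\varphi)\Rightarrow\varphi$.

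Later structures and the transformations that commute with $\nu$ form a category $\mathrm{Lat}(X)$. Both extend to slices, compatibly with reindexing, by the formula
$$T_IA=I\times_{TI}TA\qquad(A\to I).$$

**Definition 3.2.** A *morphism* $(X,T)\to(Y,U)$ of topoi with later structures is a morphism $f:X\to Y$ together with a *comparison*
$$\theta_f:f^*U\to Tf^*\quad\text{such that}\quad\theta_f\circ f^*\nu=\nu f^*.$$
Comparisons compose by $\theta_{fg}=\theta_gf^*\circ g^*\theta_f$. A 2-cell $\alpha:f\Rightarrow f'$ is *compatible* if $T\alpha\circ\theta_f=\theta_{f'}\circ\alpha U$. Models, morphisms and compatible 2-cells form a 2-category $\mathbf{SC}$.

By transposition, a comparison is the same as a map $U\to f_*Tf^*$ in $\mathrm{Lat}(Y)$.

**Lemma 3.3.** A later structure $T$ validates Löb induction if and only if $\top$ is the only subterminal $\psi$ with $T\psi\le\psi$. Given a morphism $f:(X,T)\to(Y,U)$, Löb induction for $U$ implies Löb induction for $T$.

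*Proof.* The first claim is the familiar equivalence between Löb's axiom and Löb's rule. For the nontrivial direction, let $\psi$ be the truth value of Löb induction. Assume $T\psi$ and $T\varphi\Rightarrow\varphi$. The latter gives $\psi\Rightarrow\varphi$, hence $T(\psi\Rightarrow\varphi)$. Left exactness now gives $T\varphi$, and so $\varphi$. Thus $T\psi\le\psi$, and $\psi=\top$.

For the second claim, suppose $T\psi\le\psi$. Then $f^*Uf_*\psi\le Tf^*f_*\psi\le\psi$, so $Uf_*\psi\le f_*\psi$. Therefore $f_*\psi=\top$, and $\psi=\top$. ∎

### 3.2 Cartesian lifts

The transport construction of [13] has a universal property, which we prove in §A.1.

**Theorem 3.4 (Cartesian lifts).** Let $f:X\to Y$ be a morphism of topoi and let $U\in\mathrm{Lat}(Y)$. There is a later structure $f^\sharp U$, with a comparison making $f$ a morphism $(X,f^\sharp U)\to(Y,U)$, such that for every $(Z,V)$:

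1. for each $g:Z\to X$, composition with $f$ is a bijection from comparisons for $g:(Z,V)\to(X,f^\sharp U)$ to comparisons for $fg:(Z,V)\to(Y,U)$;
2. a 2-cell $\alpha$ between morphisms $(Z,V)\to(X,f^\sharp U)$ is compatible if and only if $f\alpha$ is.

The lift is computed pointwise for a presheaf projection, and is $f^*Uf_*$ for an embedding. If $U$ is a model, so is $f^\sharp U$.

It follows that the transport of [13] is independent of the site up to canonical isomorphism, and that $g^\sharp f^\sharp\cong(fg)^\sharp$. Along $Y/I\to Y$ the lift is $U_I$.

**Convention 3.5.** Once a model $(E,\blacktriangleright)$ is fixed, every topos over $E$ carries the lifted modality. Every morphism over $E$ carries the comparison determined by Theorem 3.4(1).

### 3.3 Tightness and force

A comparison has a mate $\bar\theta_f:Uf_*\to f_*T$, and mates satisfy
$$\bar\theta_f\circ\nu f_*=f_*\nu,\qquad\bar\theta_{fg}=f_*\bar\theta_g\circ\bar\theta_fg_*.\tag{1}$$

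**Definition 3.6.** A morphism $f:(X,T)\to(Y,U)$ is *tight* if $\bar\theta_f$ is invertible. A later structure on $X$ *has force along* a morphism of topoi $f:X\to Y$ if $f_*\nu$ is invertible. It has *global force* if $\Gamma\nu$ is invertible.

**Lemma 3.7.** Tightness of $f$ and force along $f$ are each inherited by the étale base changes $f_I:X/f^*I\to Y/I$.

*Proof.* For $A\to f^*I$, left exactness gives
$$f_{I*}A=I\times_{f_*f^*I}f_*A,\qquad f_{I*}T_{f^*I}A=I\times_{f_*Tf^*I}f_*TA,\qquad U_If_{I*}A=I\times_{Uf_*f^*I}Uf_*A.$$
The maps $f_{I*}\nu$ and $\bar\theta_{f_I}$ are induced by the components of $f_*\nu$ and $\bar\theta_f$ at $A$ and $f^*I$. ∎

The same formulas show that, on sheaves pulled back from $X$, the maps $f_{I*}\nu$ and $\bar\theta_{f_I}$ are the pullbacks of $f_*\nu$ and $\bar\theta_f$.

**Lemma 3.8.** If $e:W\to X$ is local, then $e:(W,e^\sharp U)\to(X,U)$ is tight for every $U$.

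*Proof.* The argument is an instance of Kelly's doctrinal adjunction [9]. Put $V=e^\sharp U$. By Theorem 3.4, the centre $d$ has a comparison with $\theta_{ed}=\mathrm{id}$, and $\gamma$ is compatible:
$$V\gamma\circ\theta_ed^*\circ e^*\theta_d=\gamma V.$$
The mate of $\theta_e$ is $\bar\theta_e=d^*V\gamma\circ d^*\theta_ed^*$. Applying $d^*$ to the displayed equation gives $\bar\theta_e\circ\theta_d=\mathrm{id}$. Naturality of $\theta_d$ gives $\theta_d\circ\bar\theta_e=Ud^*\gamma\circ\theta_{ed}d^*=\mathrm{id}$. ∎

## 4 Continuity in single-clock guarded recursion

**Definition 4.1.** A model $(E,\blacktriangleright)$ is *continuous* if $\blacktriangleright$ preserves $\mathcal S$-indexed products. That is, $E/\Delta I\to E/\Delta J$ is tight for every map $I\to J$ in $\mathcal S$.

Over $\mathbf{Set}$, this says that $\blacktriangleright$ has a left adjoint.

**Lemma 4.2.** Let $(E,\blacktriangleright)$ be continuous and let $Y,Z$ be topoi.

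1. If $\blacktriangleright$ has global force, its lift has force along $Y\times E\to Y$.
2. The projection $p:Y\times Z\times E\to Y\times E$ is tight.

*Proof.* Choose a site $(\mathbb D,J)$ for $Y$. By (F2), the sheaf condition on a $\mathrm{Sh}(E)$-valued presheaf $A$ says that
$$A(c)\to\prod_{h\in R}A(\operatorname{dom}h)\rightrightarrows\prod_{h\in R,\ \operatorname{cod}g=\operatorname{dom}h}A(\operatorname{dom}g)$$
is an equalizer over the object $\Delta J$ of covering sieves $(c,R)$. These products are $\mathcal S$-indexed, so the pointwise modality preserves sheaves. Consequently the lift to $Y\times E$ is computed pointwise, and the embedding $i:Y\times E\to\widehat{\mathbb D}\times E$ is tight.

(1) The direct image of $Y\times E\to Y$ is also computed pointwise. On underlying families it is the direct image of $E/\Delta\mathbb D_0\to1/\mathbb D_0$, which inverts $\nu$ by Lemma 3.7.

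(2) Choose a site $\mathbb D'$ for $Z$ with a terminal object. Then $ip$ is the composite
$$Y\times Z\times E\to\widehat{\mathbb D\times\mathbb D'}\times E\to\widehat{\mathbb D}\times E.$$
The first morphism is tight by the opening paragraph, applied to $Y\times Z$. The second is local, hence tight. By equation (1), $i_*\bar\theta_p$ is invertible, and $i_*$ is conservative. ∎

Let $(\mathbb P,\le,\prec)$ be an *intuitionistic well-founded poset* [13]: the relation $\prec$ is well-founded, is contained in $\le$, and is closed under composition with $\le$ on either side. Write $R_u\subseteq\mathsf y(u)$ for the subterminal presheaf $\{v\mid v\prec u\}$. Then
$$(\blacktriangleright A)(u)=\mathrm{Hom}(R_u,A)=\lim_{v\prec u}A(v)$$
makes $\widehat{\mathbb P}$ a model [13, §4]. Below, *connected* includes *inhabited*.

**Lemma 4.3.** The model $\widehat{\mathbb P}$ is continuous. It has global force if and only if $\{u\mid v\prec u\}$ is connected for every $v$. For any model $(X,T)$, the category $\mathbf{SC}((X,T),\widehat{\mathbb P})$ is equivalent to the poset of filters $\phi$ on $\mathbb P$ in $\mathrm{Sh}(X)$ satisfying
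$$\phi(u)\ \vdash\ T\big(\exists v\prec u.\,\phi(v)\big).\tag{2}$$

The proof is in §A.2.

**Example 4.4 (Real-valued time).** A sheaf on the frame $[0,\infty]$ is a presheaf with $A(t)=\lim_{s<t}A(s)$ for all $t$. Put $(\blacktriangleright A)(t)=A(\max(t-1,0))$, the analogue for sheaves of rescaling an ultrametric. This structure is well-pointed and continuous. It has global force because $\infty-1=\infty$. It acts on opens by $a\mapsto a+1$, so it is a model by Lemma 3.3. The topos is connected and locally connected. It is not a presheaf topos, since no open is completely join-irreducible.

## 5 The universal property of the multi-clock modality

**Definition 5.1.** Following [13], a *multi-clock model* $(X,C,T)$ consists of a topos $X$, a sheaf $C$ of clocks, and a model $(X/C,T)$. The quantifier $\forall k$ is the direct image of $X/C\to X$.

We define a *morphism* $(X,C,T)\to(X',C',T')$ to be a morphism $u:X\to X'$, an isomorphism $\iota:C\cong u^*C'$, and a comparison for the induced morphism $\tilde u:X/C\to X'/C'$. A *2-cell* is a 2-cell of topoi that commutes with the isomorphisms $\iota$ and induces a compatible 2-cell on slices. This defines a 2-category $\mathbf{MC}$, and slicing is a 2-functor $\mathbf{MC}\to\mathbf{SC}$.

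**Theorem 5.2 (Universal property).** For every model $(E,\blacktriangleright)$, the triple
$$\mathrm{Bag}(E,\blacktriangleright)=(\mathrm{Bag}(E),K,\epsilon^\sharp{\blacktriangleright})$$
is a multi-clock model, and $u\mapsto\epsilon\tilde u$ is an equivalence
$$\mathbf{MC}\big((X,C,T),\mathrm{Bag}(E,\blacktriangleright)\big)\simeq\mathbf{SC}\big((X/C,T),(E,\blacktriangleright)\big).$$
Thus $\mathrm{Bag}$ is right biadjoint to slicing. Moreover, the counit $\epsilon$ is local and tight.

*Proof.* The triple is a multi-clock model by Theorem 3.4.

First disregard comparisons. By Definition 2.2, the pairs $(u,\iota)$ and their 2-cells correspond to bags indexed by $C$ and morphisms of bags that are the identity on $C$. So $(u,\iota)\mapsto\epsilon\tilde u$ is an equivalence onto the category of morphisms of topoi $X/C\to E$. By Theorem 3.4, comparisons for $\tilde u$ correspond bijectively to comparisons for $\epsilon\tilde u$, and compatibility of 2-cells is preserved and reflected. This proves the equivalence.

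The topos $\mathrm{Bag}(E)/K$ classifies triples $(I,\phi,k)$ with $k\in I$, and $\epsilon$ sends such a triple to $\phi(k)$. The centre of $\epsilon$ sends a point to the singleton bag on it, and $\gamma$ is given by $k:1\to I$. Tightness follows from Lemma 3.8. ∎

Taking $T$ to be constantly terminal makes comparisons unique, and recovers the classification of $C$-indexed bags.

**Corollary 5.3 (Global adequacy).** For every model $E$, the map $\Gamma\nu_{\mathbb N}$ is invertible for $\mathrm{Bag}(E)/K$ if and only if it is invertible for $E$.

*Proof.* Since $\epsilon$ is local, $\epsilon_*\mathbb N\cong\mathbb N$. Since it is tight, $\epsilon_*\nu_{\mathbb N}\cong\nu_{\mathbb N}$. ∎

For $E=\widehat\omega$ this is the concluding result of [13]. In that case we also obtain a characterization that makes no reference to filters. It uses the axiom $\exists n.\,{\blacktriangleright^n}\bot$, familiar from the topos of trees; see also Gratzer [4].

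**Corollary 5.4.** Consider the multi-clock models satisfying $\forall k.\exists n.\,T_k^n\bot$, and the morphisms that preserve the predicate $T_k^n\bot$ of $k$ and $n$. The Bizjak–Møgelberg model $\mathrm{Bag}(\widehat\omega)$ is biterminal among these.

*Proof.* By Theorem 5.2 and Lemma 4.3, morphisms $(X,C,T)\to\mathrm{Bag}(\widehat\omega)$ are $C$-indexed filters on $\omega$ satisfying
$$\phi(k,0)\vdash T_k\bot,\qquad\phi(k,n+1)\vdash T_k\phi(k,n).$$
For $\widehat\omega$, the morphism $\epsilon$ is a presheaf projection [13, §6], so $\epsilon^*$ commutes with the modalities. Hence the generic filter is $\blacktriangleright_k^{n+1}\bot$, and $\mathrm{Bag}(\widehat\omega)$ satisfies the axiom. A morphism therefore preserves the predicate exactly when $\phi(k,n)=T_k^{n+1}\bot$. This $\phi$ is upward closed and satisfies both sequents, and the axiom says that it is inhabited. ∎

## 6 Lifting force to the bagtopos

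Fix a model $(E,\blacktriangleright)$ and write $B=\mathrm{Bag}(E)$. Let $\pi_m:B/K^{m+1}\to B/K^m$ forget the last clock. For $m\ge1$, regard $B/K^m$ as a topos over $E$ through its *first* clock.

We say that $B$ *validates force* if its modality has force along $\pi_0=\pi$, and that it *validates exchange* if $\pi_1$ is tight. By Lemma 3.7, the corresponding maps of §1.2 are then invertible for all types in all contexts.

### 6.1 Reduction to finite bags

Our method is to test these properties on finite bags. The underlying geometry is close to Jibladze's construction of the bagtopos by gluing over finite cardinals [5]. We prove what we need directly.

Let $L$ classify bags of the form $([n],\psi)$, with $n$ a natural number. Formally, $L$ is the pullback of $B$ along the morphism from $1/\mathbb N$ to the object classifier that names $[n]$. Over $\mathbf{Set}$ we have $L=\coprod_nE^n$. Put $W_m=B/(\mathrm{List}(K)\times K^m)$, and consider
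$$B/K^m\xleftarrow{\ w_m\ }W_m\xrightarrow{\ e_m\ }L\times E^m.$$
Here $w_m$ is the étale projection, and
$$e_m(I,\phi,\ \kappa:[n]\to I,\ k_1,\dots,k_m)=\big(([n],\phi\kappa),\ \phi k_1,\dots,\phi k_m\big).$$
Let $q_m:W_{m+1}\to W_m$ and $p_m:L\times E^{m+1}\to L\times E^m$ forget the last coordinate. Then $q_m$ is the base change of $\pi_m$ along $w_m$, and
$$e_mq_m=p_me_{m+1}.\tag{3}$$

**Lemma 6.1.** Each $e_m$ is local. For $m\in\{0,1\}$, the functor $e_{m*}w_m^*$ is conservative.

The proof is in §A.3. For $m\ge1$ the morphism $e_m$ lies over $E$, so it is tight by Lemma 3.8.

### 6.2 Force, exchange, and irrelevance

**Theorem 6.2 (Force).** For any model $E$, the bagtopos validates force if and only if the lifted modality on $L\times E$ has force along $p_0:L\times E\to L$. In that case $E$ has global force.

Over $\mathbf{Set}$, the condition asks for force along $E^n\times E\to E^n$ for every $n\ge0$.

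*Proof.* For $A\in\mathrm{Sh}(W_1)$, equation (3) and the tightness of $e_1$ give isomorphisms of arrows
$$e_{0*}q_{0*}(\nu_A)\ \cong\ p_{0*}e_{1*}(\nu_A)\ \cong\ p_{0*}(\nu_{e_{1*}A}).$$

Suppose force holds along $p_0$, and take $A=w_1^*A'$. The left side is then $e_{0*}w_0^*(\pi_*\nu_{A'})$. It is invertible, so $\pi_*\nu_{A'}$ is invertible by Lemma 6.1.

Conversely, force along $\pi$ gives force along $q_0$ by Lemma 3.7. Taking $A=e_1^*A'$, so that $e_{1*}A\cong A'$, shows that $p_{0*}\nu_{A'}$ is invertible.

Finally, the open subtopos $n=0$ of $L$ is the terminal topos. Base change to it gives global force, again by Lemma 3.7. ∎

**Theorem 6.3 (Continuous models).** If $E$ is continuous, then $\mathrm{Bag}(E)$ validates exchange, and it validates force if and only if $E$ has global force.

*Proof.* The claim about force follows from Theorem 6.2 and Lemma 4.2(1). For exchange, equations (1) and (3) give
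$$e_{1*}\bar\theta_{q_1}\circ\bar\theta_{e_1}q_{1*}=p_{1*}\bar\theta_{e_2}\circ\bar\theta_{p_1}e_{2*}.$$
The morphisms $e_1$ and $e_2$ are tight, and so is $p_1$ by Lemma 4.2(2). Hence $e_{1*}\bar\theta_{q_1}$ is invertible. Its component at $w_2^*A$ is the image under $e_{1*}w_1^*$ of the component of $\bar\theta_{\pi_1}$ at $A$. Lemma 6.1 completes the proof. ∎

Following Bizjak and Møgelberg [3], call a family $A\to I$ in $\mathrm{Sh}(B)$ *clock irrelevant* if $A\to I\times_{I^K}A^K$ is invertible.

**Theorem 6.4 (Clock irrelevance).**

1. If all constant sheaves on $\mathrm{Bag}(E)$ are clock irrelevant, then $E$ is connected. The converse holds when $E$ is locally connected.
2. If $E$ is continuous, clock irrelevant families are closed under reindexing, $\Sigma$, $\Pi$, equality, $\forall k$ and $\blacktriangleright_k$.

*Proof.* (1) Compute the unit of the composite (3) at $\Delta I$ in both ways. The units of $e_0$ and $e_1$ are invertible, so $e_{0*}w_0^*$ carries the unit $\Delta I\to\pi_*\pi^*\Delta I$ to the unit $\Delta I\to p_{0*}p_0^*\Delta I$. By Lemma 6.1, one is invertible exactly when the other is. The second restricts over $n=0$ to $I\to\Gamma\Delta I$, which gives the first claim. It is invertible when $E$ is connected and locally connected, by (F3).

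(2) Closure under reindexing, $\Sigma$, equality and products with arbitrary domain holds for families orthogonal to any fixed object [3, 14]. This includes $\forall k$. If $A$ is irrelevant, the constant-function map for $\blacktriangleright_kA$ factors as
$$\blacktriangleright_kA\ \cong\ \blacktriangleright_k\forall k'.A\ \to\ \forall k'.\blacktriangleright_kA,$$
and the second arrow is invertible by exchange. ∎

**Corollary 6.5.** Over any base, let $\mathbb P$ be an intuitionistic well-founded poset. Then $\mathrm{Bag}(\widehat{\mathbb P})$ validates exchange. It validates force if and only if every $\{u\mid v\prec u\}$ is connected. Its constant sheaves are clock irrelevant if and only if $\mathbb P$ is connected.

*Proof.* Combine Lemma 4.3 with Theorems 6.3 and 6.4, noting that presheaf topoi are locally connected. ∎

For a nonzero ordinal in $\mathbf{Set}$, force thus holds exactly when the ordinal is a limit. Beyond presheaves, all three principles hold for the bagtopos of Example 4.4.

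**Remark 6.6.** The inhabited bagtopos of [13], which includes the Sterling–Harper topos, is the open subtopos $\exists k.\top$ of $B$. It has the same slice over $K$. It is therefore cofree among models with an inhabited sheaf of clocks, and inherits force, exchange and irrelevance from $B$.

### 6.3 A model whose bagtopos cannot validate force

One might hope to remove continuity from Theorem 6.3, perhaps by choosing a different modality on the bagtopos. We prove in §A.4 that this is impossible.

**Theorem 6.7.** Over $\mathbf{Set}$ there is a connected, locally connected, localic model $E$ with global force such that no later structure on $\mathrm{Bag}(E)/K$ both validates Löb induction and has force along $\pi$.

## A Proofs of results

### A.1 Cartesian lifts

*Proof of Theorem 3.4.* We first construct a left adjoint $f^\sharp$ to the functor
$$\mathrm{Lat}(X)\to\mathrm{Lat}(Y),\qquad T\mapsto f_*Tf^*.$$
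These functors compose, so by (F1) it suffices to treat embeddings and presheaf projections. The formulas for the two lifts are those of [13, §§3.3–3.4].

*Embeddings.* Put $f^\sharp U=f^*Uf_*$, pointed using the inverse of the counit $f^*f_*\to\mathrm{id}$. Taking mates gives a bijection between transformations $U\to f_*Tf^*$ and transformations $f^*Uf_*\to T$. It is natural in $U$ and $T$, and sends the unit to the counit when both are identities. It therefore matches the transformations that commute with $\nu$.

*Presheaves.* Let $f$ be the projection from presheaves on $\mathbb C$. Write $|P|\to\mathbb C_0$ for the underlying family of a presheaf, and $\mathrm{act}(g,x)=x\cdot g$ for its action. Define
$$|f^\sharp U\,P|=U_{\mathbb C_0}|P|,\qquad z\cdot g=U(\mathrm{act})(\nu g,z).$$
Then $(f^\sharp U)f^*=f^*U$. Given a comparison $\theta:f^*U\to Tf^*$, we must find a unique map $\beta:f^\sharp U\to T$ of later structures with $\beta f^*=\theta$.

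Let $G=\sum_c\mathsf y(c)$, with its projection to $f^*\mathbb C_0$. The action map
$$a_P:G\times_{f^*\mathbb C_0}f^*|P|\to P,\qquad(h,x)\mapsto x\cdot h$$
is the coequalizer of the two maps sending $(h,g,x)$ to $(gh,x)$ and to $(h,x\cdot g)$. Define
$$b_P:G\times_{f^*\mathbb C_0}f^*|f^\sharp U\,P|\to TP,\qquad b_P(h,z)=T(a_P)(\nu h,\theta z).$$
This is well typed because $T$ preserves pullbacks and $\theta$ commutes with $\nu$. By naturality of $\nu$ and $\theta$, both $b_P(gh,z)$ and $b_P(h,z\cdot g)$ are obtained by applying $T$ to the map $(h,g,x)\mapsto x\cdot gh$ and evaluating at $(\nu h,\nu g,\theta z)$. Hence $b_P$ descends to a map $\beta_P:f^\sharp U\,P\to TP$, natural in $P$.

We have $b_P(h,\nu x)=\nu(x\cdot h)$, so $\beta$ commutes with $\nu$. For constant $P$ the map $a_P$ is a product projection, so $\beta f^*=\theta$. For uniqueness, the definition of the action gives
$$a_{f^\sharp UP}(h,z)=(f^\sharp U)(a_P)(\nu h,z).$$
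By naturality, any solution $\beta'$ then satisfies $\beta'_P\circ a_{f^\sharp UP}=b_P$, and $a_{f^\sharp UP}$ is an epimorphism.

*Property (1).* The adjunction identifies maps $f^\sharp U\to g_*Vg^*$ with maps $U\to f_*g_*Vg^*f^*$. These are the comparisons for $g$ and for $fg$ respectively.

*Property (2).* Let $\alpha:g\Rightarrow h$. The two sides of its compatibility equation are maps $g^*f^\sharp U\to Vh^*$, and both restrict along $g^*\nu$ to $\nu h^*\circ\alpha$. Point the left exact functor $g_*Vh^*$ by the transpose of $\nu h^*\circ\alpha$. The two sides then transpose to maps $f^\sharp U\to g_*Vh^*$ in $\mathrm{Lat}(X)$. By the adjunction, these agree if and only if the corresponding maps $U\to f_*g_*Vh^*f^*$ agree. That is the compatibility equation for $f\alpha$.

*Models.* Both constructions preserve well-pointedness [13, §§3.3–3.4], and Löb induction follows from Lemma 3.3. ∎

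### A.2 Well-founded posets

*Proof of Lemma 4.3.* We argue in the internal language of $\mathcal S$, as we may because later structures and their maps extend to slices.

Each $\mathrm{Hom}(R_u,-)$ preserves products, which gives continuity. Next, $\Gamma{\blacktriangleright}A=\mathrm{Hom}(\operatorname{colim}_uR_u,A)$, and $\Gamma\nu$ is restriction along $\operatorname{colim}_uR_u\to1$. So global force holds exactly when this map is invertible. The value of the colimit at $v$ is the set of components of $\{u\mid v\prec u\}$, which proves the second claim.

Let $V\in\mathrm{Lat}(\widehat{\mathbb P})$. By the Yoneda lemma, a transformation ${\blacktriangleright}\to V$ has the form $a\mapsto V(a)(t_u)$ for $a:R_u\to A$, where $t_u\in(VR_u)(u)$. Each $VR_u$ is subterminal. Hence the elements $t_u$ are unique if they exist, and are automatically compatible with restriction. Since $V\mathsf y(u)$ is also subterminal, the transformation automatically commutes with $\nu$. There is therefore at most one map ${\blacktriangleright}\to V$ of later structures, and one exists exactly when $\mathsf y(u)\le VR_u$ for all $u$.

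By Diaconescu's theorem, morphisms $f:X\to\widehat{\mathbb P}$ are filters $\phi(u)=f^*\mathsf y(u)$, and 2-cells are inclusions. For $V=f_*Tf^*$, the condition just found transposes to (2). Every 2-cell $f\Rightarrow f'$ is compatible: as in §A.1, the two sides of its equation transpose to maps of later structures ${\blacktriangleright}\to f_*Tf'^*$, of which there is at most one. ∎

### A.3 Finite bags

*Proof of Lemma 6.1.* Inverse images preserve list objects, so $W_m$ classifies the tuples $(I,\phi,\kappa,\vec k)$ used to define $e_m$. Define
$$d_m\big(([n],\psi),\vec x\big)=\big([n]+m,\ [\psi,\vec x],\ \mathrm{inl},\ \mathrm{inr}\big).$$
Then $e_md_m=\mathrm{id}$. The map $[\kappa,\vec k]:[n]+m\to I$, together with identities on points of $E$, defines $\gamma:d_me_m\Rightarrow\mathrm{id}$. Both $e_m\gamma$ and $\gamma d_m$ are identities. Thus $e_m$ is local, and $e_{m*}w_m^*=t^*$ for $t=w_md_m$.

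Now let $m\le1$ and $X=B/K^m$. Let $\mathbb I$ be the category in $\mathrm{Sh}(X)$ whose objects are lists $\kappa:[n]\to K$, and whose arrows are maps $[n]+m\to[n']+m$ under $m$ and over $K$. It is equivalent to the category of finite cardinals over $K$, pointed if $m=1$. It therefore has finite colimits and is filtered.

The diagram $D(\kappa)=[n]+m$ has colimit $K$. Indeed, every clock occurs in a list, and two occurrences of the same clock are identified by a coproduct followed by a coequalizer.

Let $X'$ be the topos of covariant diagrams on $\mathbb I$. Restricting the generic bag along $D\to K$ gives a bag at stage $X'$ with $m$ marked elements, classified by some $F:X'\to X$. Let $c:X\to X'$ be the section with $c^*=\operatorname{colim}$, given by (F4). Let $s:W_m\to X'$ be the morphism whose inverse image forgets the action of $\mathbb I$; this inverse image is conservative. Comparing the bags classified, we find
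$$Fc\cong\mathrm{id}_X,\qquad Fs\cong te_m.$$
If $t^*a$ is invertible, then so are $s^*F^*a$, then $F^*a$, and finally $c^*F^*a\cong a$. ∎

### A.4 The counterexample

We work over $\mathbf{Set}$. We first isolate an obstruction that depends only on the underlying locale.

**Lemma A.1.** Let $E$ be a locale with an open $V$ such that $V\times E$ has a nonzero closed Boolean sublocale $C$. Then no later structure on $\mathrm{Bag}(E)/K$ has both Löb induction and force along $\pi$.

*Proof.* Suppose $T$ has both. Let $K_V\subseteq K$ be the subobject $\epsilon^*V$. Put $X=\mathrm{Bag}(E)/(K_V\times K)$, with the structure $T$ of its second clock. This validates Löb induction, and by Lemma 3.7 it has force along $f:X\to\mathrm{Bag}(E)/K_V$.

Evaluation at the two clocks is a local morphism $e:X\to V\times E$, whose centre $d$ forms a two-element bag. Since $d$ is an embedding, $d^\sharp T=d^*Td_*$, and this validates Löb induction by Lemma 3.3.

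Let $O$ be the open complement of $C$, and put $O'=d^*Td_*O\ge O$. The opens above $O$ form the Boolean algebra of opens of $C$, in which $O'\Rightarrow O$ is the complement of $O'$. Löb induction gives $(O'\Rightarrow O)\le O$, so $O'=\top$.

As $d^*=e_*$, it follows that $Td_*O\ge e^*O'=\top$. Force gives $f_*d_*O=\top$, whence $d_*O=\top$ and $O=d^*d_*O=\top$. This contradicts $C\ne0$. ∎

*Proof of Theorem 6.7.* We proceed in four steps.

*Step 1: a space over the real line.* Let $\mathcal K$ be the poset of countable compact subsets of $\mathbb R$, topologized so that the downsets are open. Let
$$Z=\{(x,F)\mid x\in F\}\subseteq\mathbb R\times\mathcal K,$$
with projection $q:Z\to\mathbb R$. We claim that for every sheaf $A$ on $\mathbb R$, the map
$$\Gamma(\mathbb R,A)\to\Gamma(Z,q^*A)\tag{4}$$
is bijective.

A section of $q^*A$ is a continuous map $s$ over $\mathbb R$ from $Z$ to the étalé space of $A$. The fibre $q^{-1}(x)$ is connected, since $(x,\{x\})$ is dense in it. So $s=\bar sq$ for a unique function $\bar s$. For each $F\in\mathcal K$, the map $x\mapsto(x,F)$ is continuous on $F$, and hence so is $\bar s|_F$. A convergent sequence together with its limit belongs to $\mathcal K$. Thus $\bar s$ is sequentially continuous, and therefore continuous.

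*Step 2: a model with global force.* Give $\omega$ the topology of downsets. Let $M=\mathbb R\sqcup(Z\times\omega)$, whose opens are the sets $U\sqcup O$ with $U$ and $O$ open and $O\subseteq q^{-1}(U)\times\omega$. The map $q$ induces a continuous retraction $r:M\to\mathbb R$ onto the open subspace $\mathbb R$. Since $U$ is dense in $U\sqcup O$, taking $U$ to be an interval shows that $M$ is connected and locally connected.

By Artin gluing, a sheaf on $M$ is a sheaf $A_0$ on $\mathbb R$ together with a tower of sheaves on $Z$,
$$q^*A_0\leftarrow A_1\leftarrow A_2\leftarrow\cdots.$$
Define
$$(\blacktriangleright A)_0=1,\qquad(\blacktriangleright A)_1=q^*A_0,\qquad(\blacktriangleright A)_{n+1}=A_n\quad(n\ge1),$$
with $\nu$ given by the maps of the tower. This is left exact. It is well-pointed, because each component of ${\blacktriangleright}\nu$ and of $\nu{\blacktriangleright}$ is the same map of the tower or the unique map to $1$. If ${\blacktriangleright}\psi\le\psi$, then $\psi_n=\top$ for all $n$ by induction. So $M$ is a model by Lemma 3.3.

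By (4), $\Gamma A=\lim_{n\ge1}\Gamma(Z,A_n)$. Shifting a tower does not change its limit, so $M$ has global force.

*Step 3: a closed graph.* Let $Y$ be the smallest dense sublocale of $\mathbb R$. It is nonzero and Boolean. We claim that $g:Y\hookrightarrow\mathbb R\hookrightarrow M$ has closed graph in the localic product $Y\times M$.

The pullback $Y\times_{\mathbb R}M\cong r^{-1}(Y)$ is closed in $Y\times M$, because $\mathbb R$ has closed diagonal. The space $M$ is covered by the opens
$$M_F=\mathbb R\sqcup\big(\{(x,F')\in Z\mid F'\subseteq F\}\times\omega\big),\qquad F\in\mathcal K.$$
Each $\mathbb R\setminus F$ is a dense open, so it contains $Y$. Moreover $M_F\cap r^{-1}(\mathbb R\setminus F)$ lies in the open subspace $\mathbb R$. It follows that $r^{-1}(Y)$ lies in that subspace, where $r$ is the identity. Hence $Y\times_{\mathbb R}M$ is the graph of $g$.

*Step 4: the model $E$.* Let $N$ be the locale obtained by adjoining a new top and a new bottom to the frame of $Y$. Any two nonzero opens of $N$ meet, so $N$ is connected and locally connected. The old top is an open $N_0$ that contains $Y$ as a closed sublocale. It is the largest proper open, so $N\to1$ is local, with centre the closed point $c$ complementary to $N_0$.

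Put $E=N\times M$, with the modality lifted from $M$. It is a model by Theorem 3.4, and is connected and locally connected by (F3). The projection $E\to M$ is local, hence tight, so $E$ inherits global force from $M$ by equation (1).

Finally, take $V=N_0\times M$ and consider
$$Y\to V\times E=N_0\times M\times N\times M,\qquad y\mapsto(y,\,gy,\,c,\,gy).$$
Within the closed sublocale $Y\times M\times\{c\}\times M$, this is the intersection of two pullbacks of the graph of $g$. By Step 3 it is a closed embedding. Thus $V\times E$ has a nonzero closed Boolean sublocale, and Lemma A.1 applies. ∎
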